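# Interactions and dynamics of one-dimensional quantum droplets with different chemical potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a particle picture for two unequal droplets of the one-dimensional Gross-Pitaevskii equation with the Lee-Huang-Yang correction, and prove that the full equation follows it. Well-separated droplets attract each other for every initial relative phase. The force originates at the point where their tails cross. Its decay rate is 3/2 times the harmonic mean of the two tail exponents, and its coefficient is obtained in closed form. The result covers chemical potentials with ratio between 1 and 4, apart from countably many resonant partners of each droplet. It holds with explicit error exponents on the exponentially long time scale of the infall, with radiation and internal modes taken into account. On that time scale the droplets exchange atoms through an alternating current and keep their chemical potentials.

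## I. Introduction

Quantum droplets are held together by a balance between mean-field forces and the Lee-Huang-Yang (LHY) fluctuation energy [1]. Their collisions have been observed in potassium mixtures [2]. In one dimension (1D) their profile is known exactly, and their excitations and collisions have been studied in detail [3–5].

Katsimiga *et al.* [6] applied Manton's method [7] to two identical 1D droplets. They obtained a force proportional to $\cos(\Delta\theta)\,e^{-\sqrt{-2\mu}\,s}$, where $\mu$ is the common chemical potential, $\Delta\theta$ the relative phase and $s$ the separation. For different chemical potentials their simulations showed an oscillating mass imbalance and a much weaker attraction. They left the corresponding particle picture as an open problem. The obstacle is that $\Delta\theta$ then rotates, so Manton's force averages to zero.

Several neighboring problems are understood. Reduced equations are available for nearly equal solitons [8], and have been justified for symmetric pairs of the cubic equation [9]. Phase-averaged Newton equations were derived perturbatively near the integrable cubic model [10]. For three-dimensional droplets, Josephson-junction equations give a repulsive ponderomotive force [11]. Solitons carried by different components can attract incoherently [12]. Martel and Nguyen [13] constructed unequal pairs of that kind, with a force proportional to the square of the longer tail. Their proof uses the separate conservation of the two masses, which is unavailable for a single wave function.

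Here we show that droplets with chemical potentials $\mu_j=-\kappa_j^2/2$, atom numbers $N_j$ and tail amplitudes $\eta_j$ move according to

$$
N_1\ddot x_1=F(x_2-x_1)=-N_2\ddot x_2 ,\tag{1}
$$

where

$$
\boxed{\,F(s)=\frac{\Gamma(1-\alpha_1)\,\Gamma(1-\alpha_2)}{4\,\Gamma(1+\alpha_1)\,\Gamma(1+\alpha_2)}\;\eta_1^{2\alpha_2}\eta_2^{2\alpha_1}\,e^{-\gamma s}\,}\tag{2}
$$

and

$$
\alpha_j=\frac{3\kappa_j}{2(\kappa_1+\kappa_2)},\qquad \gamma=\frac{3\kappa_1\kappa_2}{\kappa_1+\kappa_2}.
$$

In the range considered, $\kappa_1<\kappa_2<2\kappa_1$, one has $\gamma<2\kappa_1$. The force therefore dominates any term quadratic in a tail evaluated at the other droplet. It is a consequence of the non-analytic LHY nonlinearity. To our knowledge, both this law and its justification from the field equation are new.

Section II introduces the model, computes $F$ and states the theorem. Sections III and IV treat small perturbations of one droplet and of the pair. The nonlinear dynamics is analyzed in Sec. V, and Sec. VI discusses limitations and open problems.

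## II. Two-droplet setting

### A. The extended Gross-Pitaevskii equation

In the units of Ref. [6] the model reads

$$
i\psi_t=H_0\psi+f(\psi),\qquad H_0=-\tfrac12\partial_x^2,\qquad f(\psi)=|\psi|^2\psi-|\psi|\psi .\tag{3}
$$

It conserves $\int|\psi|^2$ and $E=\int(\frac12|\psi_x|^2+\frac12|\psi|^4-\frac23|\psi|^3)$. Solutions in $H^1$ are therefore global and bounded in $H^1\subset L^\infty$ [14]. The real-linear derivative $f'$ is locally Lipschitz, with $f'(0)=0$.

We write $(a,b)=\mathrm{Re}\int ab^\star$ and $\langle x\rangle=\sqrt{1+x^2}$. The norms of $L^2$, $L^p$ and $L^2+L^\infty$ are $\|\cdot\|$, $\|\cdot\|_p$ and $\|\cdot\|_*$. Constants implied by $\lesssim$ and $O(\cdot)$ do not depend on the separation or the phases.

For $-2/9<\mu<0$ the droplet is $e^{-i\mu t}u_\mu(x)$, where

$$
u_\mu=\frac{3|\mu|}{1+b\cosh\kappa x}\le\eta e^{-\kappa|x|},\qquad \kappa=\sqrt{-2\mu},\quad b=\sqrt{1+\tfrac92\mu},\quad \eta=\frac{6|\mu|}{b}.\tag{4}
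$$

Its atom number $N=\frac43[\operatorname{artanh}(3\kappa/2)-3\kappa/2]$ satisfies $dN/d\mu<0$. Throughout we fix

$$
-\tfrac29<\mu_2<\mu_1<0,\qquad \frac{\mu_2}{\mu_1}<4,\qquad 0<\sigma<\min\Big(\frac{\kappa_1}{\kappa_2}-\frac12,\ \frac14\Big),\tag{5}
$$

and put $\Delta=\mu_1-\mu_2$. The restriction on the ratio is automatic if $N_1\ge\frac23(\ln3-1)\approx0.066$, however heavy the second droplet is.

Place the droplets at $X_1$ and $X_2=X_1+s$, and set

$$
y_j=x-X_j,\quad u_j=u_{\mu_j}(y_j),\quad U_j=e^{i\theta_j}u_j,\quad m=\min(u_1,u_2).
$$

The tails $\ell_1=\eta_1e^{-\kappa_1y_1}$ and $\ell_2=\eta_2e^{\kappa_2y_2}$ cross at a point $x_c$. Their common value $D(s)$ there obeys $D^3=\eta_1^{2\alpha_2}\eta_2^{2\alpha_1}e^{-\gamma s}$. Since $u_j\le\ell_j$, there is $c>0$ such that

$$
m\le De^{-c|x-x_c|},\qquad u_1m\le D^2e^{-c|x-x_c|}.\tag{6}
$$

The interaction enters through

$$
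G=f(U_1+U_2)-f(U_1)-f(U_2),\qquad W=f'(U_1+U_2)-f'(U_1)-f'(U_2).
$$

Here $W\xi=W_a\xi+W_b\xi^\star$, with $W_a$ real. These quantities satisfy

$$
|G|\lesssim u_1u_2,\qquad |G-f'(U_2)U_1|\lesssim u_1m,\qquad |W_a|+|W_b|\lesssim m .\tag{7}
$$

The first two bounds also hold for up to two derivatives in $(X_j,\theta_j)$, and the last for one derivative. Indeed, such a derivative multiplies $U_j$ by a bounded factor. Where one amplitude is less than half the other, one expands in their ratio. Elsewhere one uses the boundedness of $f''$.

### B. The effective-potential picture

Let an overbar denote the average over $\theta=\theta_2-\theta_1$. The averaged interaction energy is

$$
\mathcal E(s)=\int\big[2u_1^2u_2^2-\tfrac23P(u_1,u_2)\big]dx,\qquad P(a_1,a_2)=\overline{|a_1+a_2e^{i\theta}|^3}-a_1^3-a_2^3 .
$$

Differentiation in $X_j$, and the symmetry $\theta\to-\theta$, give respectively

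$$
2\,\overline{(G,\partial_xU_j)}=-\partial_{X_j}\mathcal E,\qquad \overline{(G,iU_j)}=0 .\tag{8}
$$

The function $P$ is $O(a_1a_2\min(a_1,a_2))$, and so are its images under one or two of the operators $a_j\partial_{a_j}$. In the integral for $\mathcal E'=-\partial_{X_1}\mathcal E$, drop the quartic term and replace $u_j$ by $\ell_j$. Because $u_j/\ell_j=1+O(\ell_j)$ and $u_1'/u_1=-\kappa_1+O(\ell_1)$, the error is at most a constant times

$$
\int\ell_1\ell_2\min(\ell_1,\ell_2)\min(1,\ell_1+\ell_2)\,dx\lesssim D^{3+\sigma}.
$$

Here we used $\min(1,a)\le a^\sigma$ and $2\kappa_1>(1+\sigma)\kappa_2$. What remains is the $s$-derivative of $-\frac23\int P(\ell_1,\ell_2)\,dx$. The substitution $r=\ell_2/\ell_1$ yields

$$
\int P(\ell_1,\ell_2)\,dx=\frac{I\,D^3}{\kappa_1+\kappa_2},\qquad I=\int_0^\infty r^{-2\alpha_1-1}P(1,r)\,dr .
$$

To evaluate $I$, regard $\alpha_1,\alpha_2$ as independent and put $\alpha=\alpha_1+\alpha_2$. For $\alpha_j<0$ and $\alpha>-1$, the complex beta integral [15] states that

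$$
\int_0^\infty r^{-2\alpha_1-1}\,\overline{|1+re^{i\theta}|^{2\alpha}}\,dr=\frac{\Gamma(1+\alpha)}{2\,\Gamma(-\alpha)}\prod_j\frac{\Gamma(-\alpha_j)}{\Gamma(1+\alpha_j)} .
$$

Subtracting $\max(1,r)^{2\alpha}$ from the average adds $\sum_j(2\alpha_j)^{-1}$ to the right side. The resulting identity continues analytically to $\alpha_j<1$. For $\alpha_j>0$, subtracting $\min(1,r)^{2\alpha}$ as well removes the added terms.

At $\alpha=3/2$ we thus find $I=\frac9{32}\prod_j\Gamma(-\alpha_j)/\Gamma(1+\alpha_j)$, and hence

$$
\mathcal E'(s)=F(s)+O(D^{3+\sigma}).\tag{9}
$$

### C. The Bogoliubov-de Gennes equations and resonances

In the rotating frame of a single droplet $u=u_\mu$, a perturbation $\varepsilon=p+iq$ obeys $i\varepsilon_t=\mathcal L\varepsilon\equiv L_+p+iL_-q$, with

$$
L_+=H_0-\mu+3u^2-2u,\qquad L_-=H_0-\mu+u^2-u .
$$

An internal frequency is a number $\Omega\in(0,|\mu|)$ for which

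$$
L_+p=\Omega q,\qquad L_-q=\Omega p\tag{10}
$$

has a nonzero $L^2$ solution. Let $\mathcal F_j$ consist of the internal frequencies of droplet $j$ and its threshold $|\mu_j|$. We call the pair *nonresonant* if

$$
\Omega+\Omega'\notin\Delta\mathbb Z\qquad\text{for all }\Omega,\Omega'\in\mathcal F_1\cup\mathcal F_2 .\tag{11}
$$

For each $\mu_1$, this excludes only countably many $\mu_2$. To see why, put $S=\partial_x-u'/u$. The conjugation identity of Refs. [16] becomes, for the present nonlinearity,

$$
S^2L_+L_-=M_+M_-S^2,\qquad M_-=H_0+|\mu|,\qquad M_+=M_--u/3 .\tag{12}
$$

The kernel of $S^2$ is spanned by $u$ and $xu$, both of which $L_+L_-$ annihilates. Thus $S^2q\ne0$ for every nonzero solution of Eq. (10) with $\Omega>0$.

It follows that the square of an internal frequency is an eigenvalue of $M_-^{1/2}M_+M_-^{1/2}$. After rescaling $x$, the number $\Omega^2/\mu^2$ is one of the min-max values of

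$$
(1-\partial_x^2)^{1/2}\Big[1-\partial_x^2-\frac1{1+b\cosh x}\Big](1-\partial_x^2)^{1/2}.
$$

These values are nonincreasing in $|\mu|$, because $b$ decreases. At fixed $\mu_1$, the ratios $(\Omega+\Omega')/|\mu_2|$ therefore lie on countably many nonincreasing functions of $|\mu_2|$. Each meets the strictly increasing function $n\Delta/|\mu_2|$, $n\ge1$, at most once.

### D. Validity of the particle picture

For an initial separation $s_0$, define

$$
\delta=D(s_0),\qquad T=\delta^{-3/2},\qquad \rho=\delta^{3/2+\sigma}.
$$

Since $F(s_0)$ is of order $T^{-2}$, the droplets need a time of order $T$ to move appreciably.

**Theorem.** *Assume (5) and (11), and fix $C_0>0$. There is a constant $C$ such that the following holds for all sufficiently large $s_0$.*

*Let $x_j(t)$ solve Eq. (1) with $x_1(0)=0$, $x_2(0)=s_0$ and $|\dot x_j(0)|\le C_0/T$. Let $t_*\le C_0T$ be such that $x_2-x_1\ge s_0-C_0$ on $[0,t_*]$. For arbitrary phases $\vartheta_j$, put*

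$$
\Psi(x,t)=\sum_{j=1,2}e^{i[\vartheta_j-\mu_jt+\dot x_j(x-x_j)]}\,u_{\mu_j}(x-x_j).
$$

*Then every solution of Eq. (3) with $\|\psi(0)-\Psi(0)\|_{H^1}\le\rho$ satisfies*

$$
\|\psi(t)-\Psi(t)\|_{H^1}\le C\delta^\sigma,\qquad 0\le t\le t_* .\tag{13}
$$

*The instantaneous velocities and chemical potentials, defined in Sec. V A, stay within $C\rho$ of $\dot x_j$ and $\mu_j$.*

The plain superposition of two droplets at rest is an admissible initial state.

In the proof, $a\preceq a'$ means $a\lesssim s_0^la'$ for some fixed $l$. The tail overlap $\rho_0=e^{-\kappa_1s_0}$ is of order $\delta^{1+\kappa_1/\kappa_2}$. Hence $\delta^2\lesssim\rho_0$, and by (5) any quantity $\preceq\rho_0$ is $O(\rho)$.

## III. Stability analysis for one droplet

The usual Lyapunov functional $E-\mu_1N_{\rm left}-\mu_2N_{\rm right}$ changes whenever radiation crosses the gap. We use the number of Bogoliubov quasiparticles instead. Far from a droplet its density is $|\varepsilon|^2$ for every $\mu$, so the expressions for two different droplets can be joined.

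We first remove the zero modes. The relations

$$
L_-u=0,\quad L_+u'=0,\quad L_-(xu)=-u',\quad L_+\partial_\mu u=u
$$

show that $i\mathcal L$ preserves $\mathcal Z=\mathrm{span}_{\mathbb R}\{iu,ixu,u',\partial_\mu u\}$. It also preserves the complement $\mathcal Z^\perp=\{\varepsilon:(\varepsilon,iZ)=0\ \text{for all }Z\in\mathcal Z\}$. Let $\Pi$ be the projection onto $\mathcal Z$ along $\mathcal Z^\perp$. Because $dN/d\mu<0$, one has $(\mathcal L\varepsilon,\varepsilon)\gtrsim\|\varepsilon\|_{H^1}^2$ on $\mathcal Z^\perp$ [17].

Choose $\Omega_0\in(0,|\mu_1|)$ so that (11) remains true when $\Omega_0$ is added to the sets $\mathcal F_j$. Only countably many choices are forbidden. Define $\tilde{\mathcal L}=\mathcal L$ on $\mathcal Z^\perp$, and on $\mathcal Z$ put

$$
\tilde L_+u'=-\Omega_0xu,\quad \tilde L_-(xu)=-\Omega_0u',\quad \tilde L_+\partial_\mu u=-\Omega_0u,\quad \tilde L_-u=-\Omega_0\partial_\mu u .\tag{14}
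$$

The operators $\tilde L_\pm=H_0-\mu+V_\pm$ are symmetric and positive definite.

To express localization, let $\mathcal K_n$ be the class of real-linear operators $K$ such that

$$
e^{ax}Ke^{a'x}:H^r\to H^{r+n}\quad\text{is bounded for all real }r\text{ and all }|a|+|a'|<\kappa .
$$

Orders add under composition, and a derivative lowers the order by one. Both $V_\pm$ and $[\partial_x,V_\pm]$ belong to $\mathcal K_0$, and $\Pi$ belongs to every $\mathcal K_n$.

Positive quadratic Hamiltonians can be diagonalized by a Bogoliubov transformation [18]. We need a version in which the transformation is localized.

**Lemma 1.** *There is a real positive operator $A$, with $A^{\pm1}-1\in\mathcal K_{3/2}$, such that $B(p+iq)=Ap+iA^{-1}q$ satisfies*

$$
B(-i\tilde{\mathcal L})=-i(H_0-\mu+V)B .\tag{15}
$$

*Here $V$ is complex-linear, real and self-adjoint, and $V,[\partial_x,V]\in\mathcal K_0$.*

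*Proof.* The generator $\mathcal D=-i\tilde{\mathcal L}$ is invertible and skew-adjoint on $H^1$ for the scalar product $(\tilde{\mathcal L}\cdot,\cdot)$. With $\mathcal R=(\mathcal D-\lambda)^{-1}$, define

$$
\mathcal J=-\mathcal D|\mathcal D|^{-1}=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\mathcal R\,d\lambda .
$$

For $\mathcal D_0=-i(H_0-\mu)$ the same formula gives multiplication by $i$. Writing $\mathcal V=\mathcal D-\mathcal D_0\in\mathcal K_0$, we have

$$
\mathcal R-\mathcal R_0=-\mathcal R_0(\mathcal V-\mathcal V\mathcal R\mathcal V)\mathcal R_0 .
$$

The operator $\mathcal R$ is bounded on $H^1$ uniformly in $\lambda$, and hence on every $H^r$ by the resolvent identity. For $|a|<\kappa$, the operator $e^{ax}\mathcal R_0e^{-ax}$ is a Fourier multiplier of size $O((1+k^2+|\lambda|)^{-1})$. The $\mathcal K_{3/2}$ bounds of $\mathcal R-\mathcal R_0$ are therefore $O(\langle\lambda\rangle^{-5/4})$. This is integrable, so $\mathcal J-i\in\mathcal K_{3/2}$.

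The operator $-i\mathcal J=\tilde{\mathcal L}|\mathcal D|^{-1}$ is symmetric and positive on $L^2$, and it does not mix $p$ and $q$. Since $\mathcal J^2=-1$, its two blocks are $Q$ and $Q^{-1}$ for some positive $Q$. The relation $[\mathcal J,\mathcal D]=0$ reads $Q\tilde L_-Q=\tilde L_+$. Thus $A=Q^{1/2}$ satisfies

$$
A\tilde L_-A=A^{-1}\tilde L_+A^{-1}\equiv H_0-\mu+V,
$$

which is Eq. (15).

Put $K=Q-1\in\mathcal K_{3/2}$. For any $l$, Taylor's formula writes $A^{\pm1}-1$ as a polynomial in $K$ without constant term, plus $K^lO_lK^l$ with $O_l$ bounded on $L^2$. Taking $l$ large gives $A^{\pm1}-1\in\mathcal K_{3/2}$.

Finally, let $A_\pm=\frac12(A\pm A^{-1})$. Then $A_-\in\mathcal K_{3/2}$ and $A_+-1=\frac12(A-1)(1-A^{-1})\in\mathcal K_3$. Averaging the two expressions above gives

$$
H_0-\mu+V=\sum_\pm A_\pm(H_0-\mu)A_\pm+\tfrac12\big(AV_-A+A^{-1}V_+A^{-1}\big).
$$

Hence $V-\frac12(V_++V_-)\in\mathcal K_1$, and the remaining claims follow. ∎

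The next lemma says that a droplet never reflects a wave completely. The related absence of embedded eigenvalues is studied for 1D ground states in Ref. [19].

**Lemma 2.** *Every negative eigenvalue of $H_0+V$ has the form $\mu+\Omega$, where $\Omega$ is $\Omega_0$ or an internal frequency. For $\omega>0$, a bounded solution of $(H_0+V)\phi=\omega\phi$ that tends to zero at one end of the line vanishes identically.*

*Proof.* Take $\phi$ real, and set $\Omega=\omega-\mu>0$, $p=A^{-1}\phi$ and $q=A\phi$. Then $\tilde L_+p=\Omega q$ and $\tilde L_-q=\Omega p$. If $\Omega\neq\Omega_0$, pairing these equations with the functions in (14) gives $\Pi(p+iq)=0$, so Eq. (10) holds. This proves the first claim.

For the second, $p$ and $q$ differ from $\phi$ by decaying functions. By reflection we may assume that they tend to zero at $+\infty$. By Eq. (10), the functions $z_1=S^2q$ and $z_2=-M_-z_1/\Omega$ are also bounded and tend to zero there. Identity (12) gives

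$$
\tfrac12z_1''=|\mu|z_1+\Omega z_2,\qquad \tfrac12z_2''=(|\mu|-u/3)z_2+\Omega z_1 .
$$

At infinity this system has two oscillatory solutions, one growing solution and one decaying solution. Hence $(z_1,z_2)$ is a multiple of the solution asymptotic to $(1,1)e^{-\sqrt{2(\Omega+|\mu|)}\,x}$.

All coefficients of the system are positive, since $u<3|\mu|$. When continued to the left, both components of that solution therefore stay positive and convex, and they grow without bound. The multiple must be zero. Thus $S^2q=0$, and so $\phi=0$. ∎

## IV. Stability analysis for the pair

Let $V_j$ be the operator of Lemma 1 for droplet $j$, translated to $X_j$. From now on, $V=V_1+V_2$ and $h=H_0+V$.

Let $\Lambda$ be the compact set consisting of $0$ and the negative eigenvalues of the two operators $H_0+V_j$. By (11) and Lemma 2, there is $d>0$ such that

$$
\operatorname{dist}(\Lambda+\Lambda,\ 2\mu_1+\Delta\mathbb Z)>4d .\tag{16}
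$$

Put $\Sigma_d=\{\omega\in\mathbb R:\operatorname{dist}(\omega,\Lambda)\ge d\}$. All the beat frequencies $\omega_n=\mu_1+n\Delta$ lie in $\Sigma_{2d}$.

The free resolvent $R_0(z)=(z-H_0)^{-1}$ has kernel $e^{ik|x-x'|}/(ik)$, where $k=\sqrt{2z}$. On the real axis we take its limit from above.

**Lemma 3.** *For large $s$, the operator $1-VR_0(z)$ has a uniformly bounded inverse on $L^1$ for $\mathrm{Re}\,z\in\Sigma_d$ and $0\le\mathrm{Im}\,z\le1$.*

*Proof.* A Neumann series handles large $|z|$. Since $VR_0$ is compact on $L^1$, it remains to exclude sequences with

$$
s\to\infty,\quad z\to z_0,\quad \|q\|_1=1,\quad \|q-V\phi\|_1\to0,\qquad\text{where }\phi=R_0(z)q .
$$

Both $\phi$ and $\phi'$ are uniformly bounded. Along a subsequence, $\phi(\cdot+X_j)$ therefore converges locally uniformly to a bounded solution $\phi_j$ of the one-droplet equation at energy $z_0$. The two limits cannot both vanish, since $\|V\phi\|_1\to1$.

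If $z_0\notin(0,\infty)$, then $\phi_j\in L^2$. As $z_0$ is not an eigenvalue, $\phi_j=0$, a contradiction.

If $z_0>0$, integrate

$$
\partial_x\mathrm{Im}(\phi^\star\phi')=2\,\mathrm{Im}(\phi^\star q)-2\,\mathrm{Im}\,z\,|\phi|^2
$$

from $x_-=X_1-L$ to $x_+=X_2+L$. The $L^1$ norm of $q$ outside this interval is $O(e^{-cL})+o(1)$. Up to errors of that size, $\phi'=\pm ik\phi$ at $x_\pm$. To the same accuracy the integral of $\mathrm{Im}(\phi^\star q)$ vanishes, because $V$ is symmetric. In the limit we obtain

$$
|\phi_1(-L)|^2+|\phi_2(L)|^2\lesssim e^{-cL}.
$$

Lemma 2 gives $\phi_1=\phi_2=0$, again a contradiction. ∎

Now write $\theta_j=\varphi_j-\mu_jt$. Suppose that the slow variables $\Theta=(X_1,X_2,\varphi_1,\varphi_2)$ satisfy

$$
|\dot\Theta|\lesssim1/T,\qquad |X_1|+|X_2-s_0|\lesssim1 .\tag{17}
$$

At fixed $\Theta$, the functions $W_a$ and $e^{2i\mu_1t}W_b$ have period $2\pi/\Delta$.

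Since $W=O(\delta)$, a direct estimate controls perturbations only up to times of order $1/\delta\ll T$. Nonresonance and dispersion extend this range.

**Lemma 4.** *Under (17), solutions of $i\xi_t=(h+W)\xi$ satisfy $\|\xi(t)\|\lesssim\|\xi(t')\|$ for $0\le t-t'\le C_0T$.*

*Proof.* Let $J=[t_0,t_1]$ have length at most $1/\delta$, and normalize $\|\xi(t_0)\|=1$. It suffices to show that $\|\xi(t_1)\|^2\le1+O(\delta^{1/2})$, since $O(\delta^{-1/2})$ such intervals cover the time range. We have

$$
\frac d{dt}\|\xi\|^2=2\,\mathrm{Im}\int W_b\,\xi^{\star2}dx ,\tag{18}
$$

so $\|\xi\|\lesssim1$ on $J$.

Let a superscript $0$ mean that $\Theta$ is frozen at $\Theta(t_0)$, and evaluate $m$ there as well. On $J$ one has $|\Theta-\Theta(t_0)|\lesssim\delta^{1/2}$. Replacing $W_b$ by $W_b^0$ thus changes the time integral of (18) by $O(\delta^{1/2})$.

Split $1_J\xi=\xi_{\rm far}+\xi_{\rm near}$ according to whether the time frequency $\omega$, in the convention $e^{-i\omega t}$, belongs to $\Sigma_{2d}$ or not. We claim that

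$$
\|m^{1/2}\xi_{\rm far}\|_{L^2_{t,x}}\lesssim\delta^{1/2}.\tag{19}
$$

To prove this, write $(i\partial_t+i\delta-h^0)(1_J\xi)=\Phi_1+\Phi_2$, where $\Phi_1=(h-h^0)1_J\xi$. The term $\Phi_2$ consists of $(W+i\delta)1_J\xi$ and point masses at the ends of $J$. It is an $L^2$-valued measure in time of total mass $O(1)$.

After Fourier transformation in time, both terms are acted on by $R=(\omega+i\delta-h^0)^{-1}$. By Lemma 3, $R:L^1\to L^\infty$ is uniformly bounded for $\omega\in\Sigma_d$. By (6), $\|m\|_1+\|m\|_\infty\lesssim\delta$.

Since $[\partial_x,V_j]\in\mathcal K_0$, the function $\Phi_1(t)$ is $O(\delta^{1/2})$ in $L^2$ with the weight $e^{c\min_j|y_j|}$, taken at $t_0$. This norm controls the $L^1$ norm, and its square has time integral $O(1)$. Plancherel's theorem gives (19) for this contribution.

For $\Phi_2$, Minkowski's inequality reduces the claim to

$$
\int_{\Sigma_{2d}}\|m^{1/2}R\phi\|^2d\omega\lesssim\delta\|\phi\|^2 .\tag{20}
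$$

If the spectral support of $\phi$ for $h^0$ lies outside $\Sigma_d$, then $\|R\phi\|\lesssim\langle\omega\rangle^{-1}\|\phi\|$ on $\Sigma_{2d}$, and (20) follows.

If it lies in $\Sigma_d$, we use Kato's local smoothness theorem [20]. It bounds the integral by a universal constant times

$$
\|\phi\|^2\sup\big\{\|m^{1/2}(z-h^0)^{-1}m^{1/2}\|:\ \mathrm{Re}\,z\in\Sigma_d,\ 0<\mathrm{Im}\,z<1\big\}.
$$

The supremum is $O(\delta)$ by Lemma 3. This proves (19).

Finally, (16) implies $\iint W_b^0\,\xi_{\rm near}^{\star2}\,dx\,dt=0$. The space-time $L^2$ norms of $m^{1/2}1_J\xi$ and $m^{1/2}\xi_{\rm near}$ are $O(1)$. By (19) and the Cauchy-Schwarz inequality, the integral of (18) over $J$ is $O(\delta^{1/2})$. ∎

## V. Dynamics and interactions of unequal droplets

### A. Collective coordinates

Write

$$
\psi=\tilde U_1+\tilde U_2+\varepsilon,\qquad \tilde U_j=e^{i\theta_j+iv_jy_j}u_{\mu_j+\nu_j}(y_j).
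$$

Let $\mathcal Z_j$, $\Pi_j$, $\mathcal L_j$ and $B_j=1+K_j$ be the objects of Secs. II C and III for $\mu_j$, translated to $X_j$ and rotated by $e^{i\theta_j}$.

We fix the eight parameters by requiring $\Pi_1\varepsilon=\Pi_2\varepsilon=0$. The implicit function theorem applies because $N$ and $dN/d\mu$ are nonzero. It gives $C^1$ parameters whose initial values are within $O(\rho)$ of those of $\Psi(0)$, and $\|\varepsilon(0)\|_{H^1}\lesssim\rho$.

We work on the maximal subinterval of $[0,t_*]$, starting at $0$, on which

$$
\|\varepsilon\|_*+|v_j-\dot x_j|+|\nu_j|\le1/T,\qquad |X_j-x_j|\le1 .\tag{21}
$$

We shall strictly improve these bounds, which shows that the subinterval is all of $[0,t_*]$. Note that Eq. (1) gives $|\dot x_j|\lesssim1/T$.

Set $\beta_j=\dot\theta_j+\mu_j+\nu_j-v_j\dot X_j+v_j^2/2$ and

$$
Y_j=e^{i\theta_j}\big[i\beta_ju_j+i\dot v_jy_ju_j-(\dot X_j-v_j)u_j'+\dot\nu_j\partial_\mu u_j\big]\in\mathcal Z_j .
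$$

Let $|Y|$ be the largest modulus of the eight coefficients. Substitution into Eq. (3) gives

$$
\varepsilon_t+Y_1+Y_2=-i\big[H_0+f'(U_1)+f'(U_2)+W\big]\varepsilon-iG+O(|\varepsilon|^2)+r_0 .\tag{22}
$$

The term $r_0$ comes from setting $v_j=\nu_j=0$ in the profiles, and $\|r_0\|\lesssim(\rho+|Y|+\|\varepsilon\|_*)/T$.

Differentiate $(\varepsilon,iZ)=0$ for each of the four basis vectors $Z$ of $\mathcal Z_j$, using $Z_t=-i\mu_jZ+O(|Y|+1/T)$. The leading terms linear in $\varepsilon$ add up to $-(\varepsilon,\mathcal L_jZ)$. This vanishes because $\mathcal L_jZ\in i\mathcal Z_j$. Terms involving the other droplet or $W$ carry an overlap factor $O(\rho)$. The quadratic term contributes $O(\|\varepsilon\|_*^2)$.

Since $\|G\|\lesssim\rho$, we obtain

$$
|Y|\lesssim\rho,\qquad Y_j=\Pi_j(-iG)+O(\mathsf e),\qquad \mathsf e\equiv(\rho+\|\varepsilon\|_*)/T .\tag{23}
$$

In particular, (17) holds. Pairing with $i\partial_xU_j$ and with $U_j$ yields

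$$
N_j\dot v_j=2(G,\partial_xU_j)+O(\mathsf e),\qquad N'(\mu_j)\,\dot\nu_j=2(G,iU_j)+O(\mathsf e).\tag{24}
$$

The force is of order $T^{-2}$, so we need $\|\varepsilon\|_*\ll1/T$.

To show this, introduce $\zeta=(1+K_1+K_2)\varepsilon$. Choose $a<\kappa_1$ with $e^{-as_0}\lesssim\rho$. Inserting the weights $\cosh(ay_j)$ shows that a product of two factors localized at different droplets is $O(\rho)$ from $L^2+L^\infty$ to $L^2$. This includes products of $K_j$ with $W$, because $m\le u_{3-j}$.

It follows that $1+K_1+K_2=B_1B_2-K_1K_2$ is uniformly invertible on $L^2$ and on $L^2+L^\infty$. Since $K_j$ maps the latter space into $L^2\cap L^\infty$, we also have $\|\varepsilon\|_4\lesssim\|\zeta\|_4$.

Next, $\dot K_j=\dot\theta_j[i,K_j]-\dot X_j[\partial_x,K_j]$. Together with Eq. (15) and $\Pi_j\varepsilon=0$, this gives

$$
\dot K_j\varepsilon-B_j\,i\,[H_0+f'(U_j)]\varepsilon=-i(H_0+V_j)B_j\varepsilon+O_{L^2}(\mathsf e).
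$$

Add these two identities, subtract the common term $-iH_0\varepsilon$, and absorb the cross products into the error. Equations (22) and (23) then become

$$
i\zeta_t=(h+W)\zeta+g+r_1,\qquad \|r_1\|\lesssim(\rho+\|\zeta\|_*)/T+\|\zeta\|_4^2 ,\tag{25}
$$

where

$$
g=G+\Xi_1G+\Xi_2G,\qquad \Xi_j=i(K_j-B_j\Pi_j)(-i).
$$

### B. Radiation emitted by the beating tails

The source $g$ produces outgoing waves whose $L^2$ norm may exceed $1/T$. We construct them explicitly and subtract them.

At fixed $\Theta$, gauge covariance gives $g=\sum_ng_n(\Theta)e^{-i\omega_nt}$. For a series of this form, let $g^+$ be its part with $\omega_n>0$, and put

$$
|||g|||=\sup_\Theta\sum_n\big(\|\langle x\rangle^3g_n\|+\|\langle x\rangle^3\partial_\Theta g_n\|\big),
$$

with $\Theta$ in the range (17). We claim that

$$
|||g|||\preceq\rho_0,\qquad |||g^+|||\preceq\delta^2 .\tag{26}
$$

Let $G_0=f'(U_2)U_1$. The part $(1+\Xi_2)G_0$ of $g$ has size $\preceq\rho_0$. It contains only the negative frequencies $\mu_1$ and $2\mu_2-\mu_1$.

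The part $(1+\Xi_1+\Xi_2)(G-G_0)$ is $\preceq\delta^2$ by (6) and (7). Since $\kappa_2-\kappa_1<\kappa_1$, the remaining part $\Xi_1G_0$ is bounded by a constant times

$$
\|e^{-(\kappa_2-\kappa_1)|y_1|}u_1u_2\|\preceq e^{-\kappa_2s_0}\lesssim\delta^2 .
$$

These bounds persist under $\partial_t$, $\partial_\Theta$ and $\partial_t\partial_\Theta$. Parseval's identity and the Cauchy-Schwarz inequality then give (26).

Let $W^{\rm tr}$ be $W$ truncated to harmonics of order at most $1/\delta$. The same two tools, applied to the last bound in (7), show that the coefficient functions obey

$$
|||W^{\rm tr}|||\preceq\delta^{1/2},\qquad \sup_t\|W-W^{\rm tr}\|\lesssim\delta^{3/2}.
$$

Let $\mathsf R$ and $\mathsf Q$ act on the $n$th harmonic as $R_0(\omega_n)$ and $(1-VR_0(\omega_n))^{-1}$, respectively. We have $\mathsf Q=1+V\mathsf R\mathsf Q$ and $\partial_\Theta\mathsf Q=\mathsf Q(\partial_\Theta V)\mathsf R\mathsf Q$. By Lemma 3, $\mathsf Q$ is therefore bounded for $|||\cdot|||$ by a power of $s_0$. Define

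$$
q=\mathsf Qg+\mathsf QW^{\rm tr}\mathsf R\mathsf Qg,\qquad w_0=\mathsf Rq .
$$

Then $q$ also obeys (26), because $\delta^{1/2}\rho_0\lesssim\delta^2$. Moreover,

$$
q-g-(V+W)w_0=(W^{\rm tr}-W)\mathsf R\mathsf Qg-W\mathsf R(q-\mathsf Qg)=O_{L^2}(\rho/T).\tag{27}
$$

The stationary response $w_0$ need not decay at infinity, so we replace it by a retarded one. Take a smooth $\chi(k)$ that vanishes near $k=0$ and equals $1$ for $k^2/2\ge d$. Put $\chi_n=\chi(-i\partial_x)$ if $\omega_n>0$, and $\chi_n=0$ otherwise. With $q_n(t)=q_n(\Theta(t))$, set

$$
w=\sum_ne^{-i\omega_nt}\Big[R_0(\omega_n)(1-\chi_n)q_n(t)-i\int_0^te^{i\tau(\omega_n-H_0)}\chi_nq_n(t-\tau)\,d\tau\Big].\tag{28}
$$

We need three properties of $w$.

First, the multipliers $R_0(\omega_n)(1-\chi_n)$ are uniformly $O(\langle k\rangle^{-2})$. Differentiating (28) therefore gives

$$
(i\partial_t-H_0)w=q+O_{L^2}(\rho/T).\tag{29}
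$$

Second, three integrations by parts in $k$ give $\|\langle x\rangle^{-3}e^{-i\tau H_0}\chi_n\langle x\rangle^{-3}\|\lesssim\langle\tau\rangle^{-3}$. Replacing $q_n(t-\tau)$ by $q_n(t)$ in (28), and extending the integral to infinity, produces $w_0$. Hence

$$
\|\langle x\rangle^{-3}(w-w_0)\|\preceq\rho_0\big(T^{-1}+\langle t\rangle^{-2}\big).\tag{30}
$$

Third, we estimate the size of $w$. The non-integral terms of (28) sum to $O(\rho)$ in $H^1$. The spatial Fourier transform of the $n$th integral can be estimated either directly or by one integration by parts in $\tau$. It is at most a constant times

$$
\min\big(T,\ |k^2/2-\omega_n|^{-1}\big)\Big(\|q_n(0)\|_1+\int_0^t\|\dot q_n\|_1\,dt'\Big).
$$

The first factor has $L^1_k$ norm $O(\ln T)$ and $L^2_k$ norm $O(T^{1/2})$. The sum of the second factors over $\omega_n>0$ is $\preceq\delta^2$. The integral terms are thus $\preceq\delta^2$ in $L^\infty$ and $\preceq\delta^{5/4}$ in $L^2$. As $\sigma<1/4$, we conclude that

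$$
\|w(0)\|+\|w\|_\infty\lesssim\rho,\qquad \|w\|\preceq\delta^{5/4},\qquad \|w\|_4^2\lesssim\rho/T .\tag{31}
$$

### C. Completion of the proof

Put $\xi=\zeta-w$, so that $\|\xi(0)\|\lesssim\rho$. Equations (25), (27) and (29)–(31) give

$$
i\xi_t=(h+W)\xi+r_2,\qquad \|r_2\|\lesssim\rho\big(T^{-1}+\langle t\rangle^{-2}\big)+\big(T^{-1}+\|\xi\|_\infty\big)\|\xi\| .
$$

Suppose that $\|\xi\|\le1/T$ up to some time. On an interval $J$ of length at most one, the free Strichartz estimate [14] bounds $\|\xi\|_{L^4_JL^\infty}$ by the initial $L^2$ norm plus the $L^1_JL^2$ norm of $(i\partial_t-H_0)\xi$. Hence

$$
\|\xi\|_{L^4_JL^\infty}\lesssim T^{-1}\big(1+\|\xi\|_{L^4_JL^\infty}\big).
$$

The left side is finite, so it is $O(1/T)$. Summing over intervals gives $\int\|\xi\|_\infty dt\lesssim1$.

Lemma 4, Duhamel's formula and Gronwall's inequality now yield $\|\xi\|\lesssim\rho$. Since $\rho\ll1/T$, continuity removes the supposition. Consequently,

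$$
\|\varepsilon\|_*\lesssim\rho,\qquad \|\varepsilon\|\lesssim\delta^{6/5},\qquad \mathsf e\lesssim\rho/T .\tag{32}
$$

It remains to average Eq. (24). Let $\Phi(\Theta,t)$ be either of its leading terms. This function is periodic in $t$, and both $\Phi$ and $\partial_\Theta\Phi$ are $O(\rho)$. At fixed $\Theta$, the primitive of $\Phi-\overline\Phi$ has the same properties. Along the actual trajectory its total derivative is $\Phi-\overline\Phi+O(\rho/T)$. Thus $\int_0^t(\Phi-\overline\Phi)\,dt'=O(\rho)$.

Using (8), (9) and (23), we obtain

$$
N_j[v_j(t)-v_j(0)]=(-1)^{j+1}\int_0^tF(X_2-X_1)\,dt'+O(\rho),
$$

$$
\dot X_j=v_j+O(\rho),\qquad \nu_j=O(\rho).
$$

Here $|F'|\lesssim T^{-2}$. Gronwall's inequality for $\sum_j(|X_j-x_j|/T+|v_j-\dot x_j|)$ therefore gives

$$
|X_j-x_j|\lesssim\rho T=\delta^\sigma,\qquad |v_j-\dot x_j|\lesssim\rho .
$$

Together with (32), this strictly improves (21). All the estimates therefore hold on $[0,t_*]$.

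The definition of $\beta_j$ now gives $\dot\varphi_j=O(\rho)$, so $\varphi_j=\vartheta_j+O(\delta^\sigma)$. Finally,

$$
E(\psi)=E(u_1)+E(u_2)+\tfrac12\|\varepsilon_x\|^2+O(\|\varepsilon\|+1/T).
$$

Energy conservation and (32) imply $\|\varepsilon_x\|\lesssim\delta^{3/5}$. This establishes (13) and proves the theorem. ∎

### D. Infall and mass exchange

For droplets released from rest, Eq. (1) integrates to

$$
s(t)=s_0+\frac2\gamma\ln\cos\frac{\pi t}{2t_c},\qquad t_c=\pi\sqrt{\frac{N_1N_2}{2\gamma\,(N_1+N_2)\,F(s_0)}} .\tag{33}
$$

The theorem validates this trajectory up to any fixed fraction less than one of $t_c$. In-phase and out-of-phase pairs follow the same curve, whereas identical out-of-phase droplets repel [6]. The infall time grows as $e^{\gamma s_0/2}$, which offers a direct test of the exponent.

The same estimates determine the current across the gap. Let $\varrho\ge0$ be a fixed smooth bump of compact support, centered at $x_c$. The terms of $\int\varrho\,\mathrm{Im}(\psi^\star\psi_x)\,dx$ that are linear in $\varepsilon$ are $O(\delta\rho)$ after integration by parts. The quadratic term is $O(\rho\,\delta^{3/5})$. Therefore

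$$
\int\varrho\,\mathrm{Im}(\psi^\star\psi_x)\,dx=(\kappa_1+\kappa_2)\sin(\theta_2-\theta_1)\int\varrho\,u_1u_2\,dx+O(\delta^{21/10}).\tag{34}
$$

This is an alternating Josephson current, of the kind used in the model of Ref. [11]. Its frequency is $\Delta$ and its amplitude is of order $\delta^2$. A direct current of that size would transfer of order $\delta^{1/2}$ atoms during the infall, but the droplets' atom numbers change by only $O(\delta^{3/2+\sigma})$. Equations (33) and (34) agree qualitatively with the weak attraction and oscillating imbalance reported in Ref. [6].

## VI. Conclusions & perspectives

We have extended the particle picture of 1D droplets to different chemical potentials. The force (2) is attractive, independent of the phases, and free of adjustable parameters. Every initial state sufficiently close to a slow, well-separated, nonresonant pair follows the resulting motion on the time scale of the infall.

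The theorem is asymptotic in the separation, and no numerical test is reported here. Its constants are not uniform near resonances, as $\mu_2\to\mu_1$, or as $\mu_2\to-2/9$. The excluded resonances include integer values of $2|\mu_1|/\Delta$, which occur for the round parameter values quoted in Ref. [6]. We have not determined whether the law persists there. The collision itself also lies outside the result.

Two further regimes remain open. At $\mu_2/\mu_1=4$ the coefficient in Eq. (2) diverges and $\gamma$ reaches $2\kappa_1$. Beyond this ratio we expect a force proportional to $e^{-2\kappa_1s}$, as in Ref. [13]. For a droplet facing a kink, the calculation of Sec. II B suggests Eq. (2) with $\kappa_2=\eta_2=2/3$. A proof in that case would have to control the gapless sound waves of the kink background.
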